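\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title{\Large\textbf{A sharp blowup criterion for an aggregation model\\ with fractional diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For the aggregation equation with diffusion $(-\Delta)^{\alpha/2}$, $0<\alpha<2$, and a regularly varying, mildly singular attractive kernel $k(|x|)$, finite time blowup is shown to be possible if and only if $\int_0 r^{-\alpha}|k'(r)|^{-1}\dd r<\infty$. Blowup requires neither symmetry nor large mass, and in the critical case solutions of every mass are global.
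\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
\partial_tu+\nu(-\Delta)^{\alpha/2}u+\nabla\cdot(u\,\nabla K*u)&=0,\label{eq}\\
u(x,0)&=u_0(x),\label{ini}
\end{align}
in $\R^d$, $d\ge1$, with $\nu>0$ and $0<\alpha<2$. The unknown $u\ge0$ is the density of a population whose members perform L\'evy flights and attract each other through a kernel $K(x)=k(|x|)$, such as ${\rm e}^{-|x|}$. For $\nu=0$, Bertozzi, Carrillo and Laurent \cite{BCL} proved, under monotonicity assumptions on $k$, that blowup is decided by the convergence of the Osgood integral $\int_0\dd r/|k'(r)|$.

For $\nu>0$, $\alpha<1$ and $K(x)={\rm e}^{-|x|}$, blowing up solutions, including nonsymmetric ones, were found by Li and Rodrigo \cite{LR1,LR2}. Biler, Karch and Lauren\c cot \cite[Theorem~2.2]{BKL} treated general kernels with a Lipschitz point at the origin: if $\alpha<1$, then even solutions with large mass and small first moment blow up. For $\nabla K(x)=-x/|x|^b$, Lafleche and Salem \cite{LS} proved global existence when $b<\alpha$, and blowup of concentrated even solutions when $b>\alpha$ and $b\ge1$.

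In the critical cases, global existence was obtained for small mass: see \cite{LR3} for $K(x)={\rm e}^{-|x|}$, $\alpha=1$, and \cite{LS} for $b=\alpha$. To our knowledge, large masses have been handled only in dimension one, by means of the fractal Burgers equation, which the primitive of $u$ solves when $K(x)=-|x|$; see \cite{BG}. For that equation, Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} found a sharp integral condition on the diffusion operator.

Our purpose is to locate the threshold in every dimension and for every $\alpha\in(0,2)$. We remove the evenness and large mass assumptions from the theorem of \cite{BKL}, and extend it to kernels with $\int_0r^{-\alpha}|k'(r)|^{-1}\dd r<\infty$. We then prove that all solutions are global when this integral diverges. In particular, \eqref{eq} has no critical mass in the critical cases above, in contrast with the planar Keller--Segel model ($\alpha=b=d=2$).

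The blowup proof is a virial argument, as in \cite{BKL}, applied to a two-particle moment. Such moments, symmetrized over triples of points, were used by Fournier and Tardy \cite{FT} to \emph{exclude} blowup; we need a different inequality for triangles. For power kernels, our weight is close to the one used in \cite{KKL} for $\alpha=2$. Global existence comes from a maximum principle for the mass contained in balls. It is modelled on the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}. The idea of absorbing the singular part of the velocity in the dissipation goes back to \cite{Ki,DKSV}.

\medskip
\noindent{\bf Notation.} We write $B_r=B(0,r)$ and
$$\cL\phi(x)=(-\Delta)^{\alpha/2}\phi(x)=c_{d,\alpha}\,{\rm p.v.}\!\int\frac{\phi(x)-\phi(x+z)}{|z|^{d+\alpha}}\dd z .$$
Unmarked integrals are over $\R^d$, and $c,C$ are positive constants that may change from line to line. We fix a smooth cutoff $\chi$ with ${\bf 1}_{B_1}\le\chi\le{\bf 1}_{B_2}$, and standard mollifiers $\varrho_\e$ supported in $B_\e$.

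\section{Main results}

We work with two classes of radial kernels, and attach to each a function $\lambda$ and an exponent $\delta$.
\begin{description}
\item[(H1)] $k$ is locally Lipschitz on $[0,\infty)$, $|k'(r)|\le K_0(1+r^\delta)$ with $0\le\delta<\min\{1,\alpha\}$, and $-k'\ge K_1>0$ near $0$. We put $\lambda\equiv K_1$.
\item[(H2)] $k\in C^2(0,\infty)$, $k'$ and $k''$ are bounded on $[1,\infty)$, $k'<0$ near $0$, and $rk''(r)/k'(r)\to p\in(-1,1)$ as $r\to0$. We put $\lambda=-k'$ and $\delta=0$.
\end{description}
Class (H1) contains the kernels to which the proof of \cite[Theorem~2.2]{BKL} applies (that proof also needs $\delta<\alpha$ and a net attraction near the origin). For small $\rho$ and $0\le\ell<\rho$, let
$$\Omega(\ell,\rho)=\int_\ell^\rho\frac{\dd r}{r^\alpha\lambda(r)} .$$

Initial data are nonnegative, belong to $L^1\cap L^\infty$, and have mass $M>0$. A \emph{solution} on $[0,T]$ is a function $u\ge0$ such that $\|u(t)\|_\infty+\int(1+|x|)^\delta u(x,t)\dd x$ is bounded on $[0,T]$ and
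\begin{equation}\label{weak}
\int u(t)\phi=\int u_0\phi+\int_0^t\!\!\int u\,(-\nu\cL\phi+V\cdot\nabla\phi),\qquad V=\nabla K*u,
\end{equation}
for all $t\le T$ and $\phi\in C_c^\infty$. Taking $\phi=\chi(\cdot/n)$ shows that mass is conserved. If $d\ge2$, then under (H2), or (H3) below, solutions exist locally, are unique, and continue as long as they stay bounded (Lemma~\ref{wp}). The absence of a global solution then means that $\|u(t)\|_\infty$ becomes infinite in finite time.

\begin{thm}\label{main}
Assume {\rm(H2)}.
\begin{description}
\item[(a)] If $\int_0r^{-\alpha}|k'(r)|^{-1}\dd r=\infty$, then for every $u_0$ problem \eqref{eq}--\eqref{ini} has a global solution, and $\sup_{t\ge0}\|u(t)\|_\infty<\infty$.
\item[(b)] If the integral converges, then for every $M>0$ there is $u_0\in C_c^\infty$ of mass $M$ for which no global solution exists.
\end{description}
\end{thm}

For example, if $-k'(r)=r^{1-\alpha}|\log r|^\sigma$ near $0$, blowup is possible exactly when $\sigma>1$. Each half of Theorem~\ref{main} follows from a more precise statement.

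\begin{thm}\label{blow}
Assume {\rm(H1)} or {\rm(H2)}, with $\Omega(0,\rho)<\infty$ for small $\rho$. There are $\e_0,\rho_0,C_0>0$, depending only on $d,\alpha,k$, with the following property. Let $a\in\R^d$, $0<\rho\le\rho_0$, and suppose that one of the following holds:
\begin{description}
\item[(a)] $m:=M$ and $\int_{|x-a|>\rho}(|x-a|/\rho)^\delta u_0\dd x\le\e_0M$;
\item[(b)] $k$ satisfies {\rm(H2)} and $k''\le K_2$ on $(0,\infty)$ for some $K_2\ge0$, and $m:=\int_{B(a,\rho)}u_0\ge C_0K_2M\rho/\lambda(\rho)$.
\end{description}
If $m\ge C_0\nu\,\Omega(0,\rho)$, then there is no solution on $[0,T_*]$, where $T_*=C_0\rho/(m\lambda(\rho))$.
\end{thm}

In the setting of \cite{BKL}, that is, (H1) with $\alpha<1$, let $M_1=\int|x-a|u_0\dd x$ and take $\rho=M_1/(\e_0M)$ in (a). We obtain blowup, for any mass and without symmetry, as soon as
\begin{equation}\label{M1}
M_1\le cM\quad\text{and}\quad\nu M_1^{1-\alpha}\le cM^{2-\alpha}.
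\end{equation}

For global existence the kernel need not be radial or attractive. We take $\delta=0$ and assume:
\begin{description}
\item[(H3)] $\nabla K=F_1+F_2$, where both fields are bounded outside $B_1$, $F_2$ is Lipschitz with constant $K_3\ge0$, $F_1\in C^1(\R^d\setminus\{0\})$, and
\begin{equation}\label{size}
|F_1(x)|+|x|\,|DF_1(x)|\le|x|^{1-\alpha}g(|x|),\qquad x\ne0.
\end{equation}
Here $g>0$, $r^{-\alpha/2}g(r)$ is nonincreasing, and $r^\beta g(r)$ is nondecreasing for some $0<\beta<\min\{1,2-\alpha\}$.
\end{description}

\begin{thm}\label{glob}
Assume {\rm(H3)} and let $G(r)=\int_0^r\frac{\dd s}{sg(s)}\in(0,\infty]$. There is $c_0=c_0(d,\alpha,\beta)>0$ such that, if $r_0>0$, $K_3Mr_0^\alpha\le c_0\nu$ and
\begin{equation}\label{small}
\int_{B(x,r)}u_0\le c_0\nu\,G(\min\{r,r_0\})\quad\text{for all }x\in\R^d,\ r>0,
\end{equation}
then there is a global solution with $\sup_{t\ge0}\|u(t)\|_\infty<\infty$. In particular, this holds for every $u_0$ if $G\equiv\infty$. If $g$ is constant and $K_3=0$, then $\|u(t)\|_\infty\le C{\rm e}^{CgM/\nu}\|u_0\|_\infty$.
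\end{thm}

For the standard kernels, the two theorems match up to constants.

\begin{cor}\label{cor}
{\bf(a)} Let $\alpha<1$, $K(x)=-|x|$, and $N=\sup_{x,r}r^{\alpha-1}\int_{B(x,r)}u_0$. There is a global solution if $N\le c\nu$, and there is none if $N\ge C\nu$. The same holds for $K(x)={\rm e}^{-|x|}$, provided $M\le\nu$ in the second assertion.

{\bf(b)} Let $\alpha=1$ and $K(x)={\rm e}^{-|x|}$, or let $1\le\alpha<2$ and $\nabla K(x)=-x/|x|^\alpha$. For every $u_0$ there is a global solution with $\|u(t)\|_\infty\le C{\rm e}^{CM/\nu}\|u_0\|_\infty$. If $M\ge C\nu$ and $u_0$ is supported in a ball of radius $\rho\le\rho_0$, then $\sup_t\|u(t)\|_\infty\ge cM\rho^{-d}{\rm e}^{cM/\nu}$.
\end{cor}

Applying (a) to multiples of ${\bf 1}_{B_\rho}$ shows that the second condition in \eqref{M1} is optimal up to the value of $c$. Morrey norm criteria of this type were known for the Newtonian kernel, for planar or radial solutions \cite{BCKZ,BKZ}.

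We do not treat strongly singular kernels ($p\le-1$), for which see \cite{BKZ,LS}. Our purely local criterion, Theorem~\ref{blow}(b), is proved only when $k''$ is bounded from above.

\section{Approximation and uniqueness}

This section collects routine facts. Let $F=\nabla K$ be locally integrable and bounded outside $B_1$. Let $F_\e\in C_b^\infty$ be vector fields, uniformly bounded outside $B_2$, that converge to $F$ in $L^1_{\rm loc}$. Consider \eqref{eq} with $F_\e$ in place of $\nabla K$ and with the initial condition $\varrho_\e*(u_0{\bf 1}_{B_{1/\e}})$. All derivatives of the velocity are bounded by $C_\e M$. Hence this problem has a global solution $u_\e\ge0$, which belongs to $C^1([0,\infty);W^{j,1})$ for every $j$.

\begin{lem}\label{comp}
If $u_\e\le U$ on $\R^d\times[0,T]$ for all small $\e$, then \eqref{eq}--\eqref{ini} has a solution $u\le U$ on $[0,T]$.
\end{lem}

\begin{proof}
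The fields $V_\e=F_\e*u_\e$ are uniformly bounded, so $t\mapsto\int u_\e\phi$ is equicontinuous for $\phi\in C_c^\infty$. Testing with $1-\chi(\cdot/n)$ shows that the family $u_\e(t)$ is tight. Thus, along a subsequence, $u_\e(t)\to u(t)$ weakly in $L^1$ and weakly-$*$ in $L^\infty$ for every $t$. Then $V_\e\to F*u$ pointwise and boundedly, and we pass to the limit in \eqref{weak}.
\end{proof}

\begin{lem}\label{wp}
Suppose also that $DF$ is the sum of a finite measure and a bounded function. Then a solution exists on a time interval depending only on $M$ and $\|u_0\|_\infty$, and solutions are unique. If $u$ is a solution on $[0,T]$ and $B$ is a ball, there is a weak solution $v$ of
\begin{equation}\label{lin}
\partial_tv+\nu\cL v+\nabla\cdot(vV)=0,\qquad V=F*u,
\end{equation}
with $v(0)=u_0{\bf 1}_B$ and $0\le v\le u$.
\end{lem}

The assumption on $DF$ holds under (H2) or (H3) if $d\ge2$. In any dimension, it holds under (H2) with $k''\le K_2$, because $K-K_2|x|^2/2$ is then concave.

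\begin{proof}
We have
\begin{equation}\label{lip}
\|F*h\|_{W^{1,\infty}}\le C(\|h\|_1+\|h\|_\infty).
\end{equation}
With $F_\e=\varrho_\e*F$, the maximum principle gives $\frac{\rm d}{{\rm d}t}\|u_\e\|_\infty\le C\|u_\e\|_\infty(M+\|u_\e\|_\infty)$. Local existence follows from Lemma~\ref{comp}.

Let $u$ be a solution, so that $V$ is bounded and Lipschitz in $x$. For $\psi\in C_c^\infty$, solve $\partial_s\phi-\nu\cL\phi+(\varrho_\e*V)\cdot\nabla\phi=0$ for $s<t$, with $\phi(t)=\psi$. By the maximum principle, $\|\phi(s)\|_{W^{1,\infty}}\le C\|\psi\|_{W^{1,\infty}}$ uniformly in $\e$. If $h,J\in L^\infty(0,T;L^1)$, $h(0)=0$, and $h$ solves \eqref{lin} with right-hand side $-\nabla\cdot J$, then
\begin{equation}\label{dual}
\int h(t)\psi=\int_0^t\!\!\int J\cdot\nabla\phi+O(\e).
\end{equation}
For $h=u-\tilde u$, where $\tilde u$ is a second solution, we have $J=\tilde u\,F*h$. Move the convolution onto $\tilde u\nabla\phi$ and use \eqref{lip}. This gives $\|h(t)\|_*\le C\int_0^t\|h\|_*$ in the norm dual to $W^{1,\infty}$, so $h=0$.

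Finally, mollifying $V$ and taking weak limits produces bounded nonnegative integrable solutions of \eqref{lin} with data $u_0{\bf 1}_B$ and $u_0-u_0{\bf 1}_B$. Their sum is $u$, by \eqref{dual} with $J=0$.
\end{proof}

\section{Virial inequalities}\label{vir}

In this section and the next we assume (H1) or (H2), and constants depend only on $d,\alpha,k$. Fix $R_0\le1$ and $q\in(0,1)$ such that on $(0,R_0]$ we have $-k'\ge\lambda>0$ and $|r\lambda'|\le q\lambda$, and either $\lambda$ is monotone there or $q=1/2$. The last alternative is needed only when $p=0$.

Let $0<2\ell\le R\le R_0$. Put $\gamma=\delta$ if $\delta>0$, and $\gamma=-1$ if $\delta=0$. Define
$$
f(r)=\begin{cases}r/(\ell\lambda(\ell)),&r\le\ell,\\ 1/\lambda(r),&\ell\le r\le R,\\ (r/R)^{\gamma-1}/\lambda(R),&r\ge R,\end{cases}
\qquad w(r)=\int_0^rf(s)\dd s,
$$
and set $W(x)=w(|x|)$ and $E=R/\lambda(R)$. The function $f(r)/r$ is nonincreasing and $|rf'|\le2f$. Therefore
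\begin{equation}\label{w1}
rf(r)\le2w(r),\qquad w(tr)\le t^2w(r)\ \ (t\ge1),\qquad|D^2W(x)|\le C\frac{f(|x|)}{|x|}.
\end{equation}
Since $f\le1/\lambda\le(R/r)^q/\lambda(R)$ on $(0,R]$ and $w(R)\ge E/2$, we also have
\begin{equation}\label{w2}
w(r)\le CE\Big(\frac rR\Big)^{1-q}\ \ (r\le R),\qquad cE\Big(\frac rR\Big)^\delta\le w(r)\le CE\Big(\frac rR\Big)^\delta\ \ (r\ge R).
\end{equation}

\begin{lem}\label{diss}
$\|\cL W\|_\infty\le C\,\Omega(\ell,R)$.
\end{lem}

\begin{proof}
We have $|W(x+z)+W(x-z)-2W(x)|\le Cw(|z|)$. This follows from the second inequality in \eqref{w1} if $|x|\le2|z|$, and from the other two if $|x|>2|z|$. Hence, as $\gamma<\alpha<2$,
$$|\cL W|\le C\int_0^\infty\frac{w(r)}{r^{1+\alpha}}\dd r=\frac C\alpha\int_0^\infty\frac{f(r)}{r^\alpha}\dd r\le C\Big(\frac{\ell^{1-\alpha}}{\lambda(\ell)}+\Omega(\ell,R)+\frac{R^{1-\alpha}}{\lambda(R)}\Big).$$
The first and last terms are at most $C\Omega(\ell,2\ell)$ and $C\Omega(R/2,R)$, respectively.
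\end{proof}

For distinct points $x,y,z$, let $S(x,y,z)$ be the sum of $-\nabla W(x-y)\cdot\nabla K(x-z)$ over the six permutations of the points. Let $r_1\le r_2\le r_3$ be the sides of the (possibly degenerate) triangle $xyz$, and let $\theta_1,\theta_2,\theta_3$ be the opposite angles. Then
$$S=\sum_{\{i,j,l\}=\{1,2,3\}}f(r_i)\,(-k'(r_j))\cos\theta_l .$$

\begin{lem}\label{tri}
For almost all $x,y,z$,
$$S\ge1-C\sum_{i=1}^3\Big({\bf 1}_{\{r_i<\ell\}}+\frac{w(r_i)}E\Big).$$
\end{lem}

\begin{proof}
By \eqref{w2} it suffices to prove two assertions:
\begin{itemize}
\item[(i)] $S\ge1$ if $\ell\le r_1$ and $r_3\le R$;
\item[(ii)] $|S|\le C(1+r_3/R)^\delta$ for all triangles.
\end{itemize}
Recall that $\cos\theta_i+\cos\theta_j\ge0$ for $i\ne j$, and that $\sum\cos\theta_i=1+4\prod\sin(\theta_i/2)\ge1$.

Assume (H1). Then (ii) is immediate, since $f\le1/K_1$ and $R\le1$. In (i), $f(r_i)=1/K_1$, so the coefficient of each $-k'(r_j)$ is nonnegative. Replacing $-k'(r_j)$ by $K_1$ gives $S\ge2\sum\cos\theta_i\ge2$.

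Assume (H2). In (i), put $H_{ij}=\lambda(r_i)/\lambda(r_j)+\lambda(r_j)/\lambda(r_i)\ge2$, so that
$$S=H_{23}\cos\theta_1+H_{13}\cos\theta_2+H_{12}\cos\theta_3.$$
If $\theta_3\le\pi/2$, then $S\ge2$. Otherwise $\cos\theta_2\ge|\cos\theta_3|$, and subtracting $2\sum\cos\theta_i$ gives
$$S\ge2+|\cos\theta_3|\,(H_{13}-H_{12}).$$
If $\lambda$ is monotone, then $H_{13}\ge H_{12}$. If $q=1/2$, the function $\varphi(s)=\lambda(r_1)/\lambda(s)+\lambda(s)/\lambda(r_1)$ satisfies
$$|\varphi'(s)|\le\frac{\varphi(s)}{2s}\le\frac{(s/r_1)^{1/2}}s\le\frac1{r_1},\qquad r_1\le s\le R.$$
Since $r_3-r_2\le r_1$, we get $|H_{13}-H_{12}|\le1$. This proves (i).

For (ii), let $\bar\lambda=\lambda$ on $(0,R_0]$ and $\bar\lambda(r)=\lambda(R_0)r/R_0$ for $r\ge R_0$. Both $r\bar\lambda$ and $r/\bar\lambda$ are nondecreasing. Also $f\le1/\bar\lambda$, so with $r=|x|$,
$$|\nabla K(x)|+r|D^2K(x)|\le C\bar\lambda(r),\qquad|\nabla W(x)|+r|D^2W(x)|\le C/\bar\lambda(r).$$
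The two terms of $S$ with $\{i,j\}=\{2,3\}$ are bounded, because $r_2\ge r_3/2$. If $r_1=|x-y|$, the other four add up to
$$-\nabla W(x-y)\cdot[\nabla K(x-z)-\nabla K(y-z)]-\nabla K(x-y)\cdot[\nabla W(x-z)-\nabla W(y-z)].$$
Estimate the brackets by the mean value theorem if $r_1\le r_3/4$, and term by term otherwise. The modulus of the sum is at most
$$C\,\frac{r_1/\bar\lambda(r_1)}{r_3/\bar\lambda(r_3)}+C\,\frac{r_1\bar\lambda(r_1)}{r_3\bar\lambda(r_3)}\le C.\qedhere$$
\end{proof}

Let $u$ be a solution. In case (a) of Theorem~\ref{blow} put $v=u$ and $K_2=0$. In case (b) let $v$ be given by Lemma~\ref{wp} with $B=B(a,\rho)$. In both cases $v$ solves \eqref{lin} and has constant mass $m$. Define
$$I(t)=\iint W(x-y)v(x,t)v(y,t)\dd x\dd y .$$

\begin{lem}\label{ode}
The function $I$ is Lipschitz and, for almost every $t$,
$$I'\le-\frac{m^3}3+C\nu\,\Omega(\ell,R)m^2+Cm^2\sup_x\int_{B(x,\ell)}v+\Big(\frac{Cm}E+2K_2M\Big)I .$$
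\end{lem}

\begin{proof}
The product $v(x,t)v(y,t)$ satisfies the analogue of \eqref{weak} in $2d$ variables. The test function $W(x-y)$ is admissible after truncation and mollification. Indeed, $W\in C^{1,1}$, $\nabla W$ is bounded, $W+|V|\le C_{u,W}(1+|x|)^\delta$, and $\delta<\min\{1,\alpha\}$. Write $V=\nabla K*v+V^*$, where $V^*=\nabla K*(u-v)$. Symmetrizing, we get
\begin{align*}
I'={}&-2\nu\iint(\cL W)(x-y)\,v(x)v(y)-\frac13\iiint S\,v(x)v(y)v(z)\\
&+\iint\nabla W(x-y)\cdot(V^*(x)-V^*(y))\,v(x)v(y).
\end{align*}
Lemmas~\ref{diss} and~\ref{tri} bound the first two terms. The third vanishes in case (a). In case (b), the concavity of $K-K_2|x|^2/2$ and the inequality $u-v\ge0$ give
$$(x-y)\cdot(V^*(x)-V^*(y))\le K_2M|x-y|^2.$$
By \eqref{w1}, the third term is then at most $2K_2MI$.
\end{proof}

\section{Finite time blowup}

We first prove a concentration estimate that does not require $\Omega(0,\rho)$ to be finite.

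\begin{prop}\label{conc}
There are $\e_0,\rho_0,C_0>0$ with the following property. Let $0<2\ell\le\rho\le\rho_0$, assume {\rm(a)} or {\rm(b)} of Theorem~\ref{blow}, and let $m\ge C_0\nu\,\Omega(\ell,\rho)$. If $u$ is a solution on $[0,T_*]$, then $\int_{B(x,\ell)}u(t)\ge\e_0m$ for some $x\in\R^d$ and $t\le T_*$.
\end{prop}

\begin{proof}
Suppose not. Take $R=L\rho$ and $\rho_0=R_0/L$, with $L\ge1$ to be chosen. Then $\Omega(\ell,R)\le C_L\Omega(\ell,\rho)$ and $E\le L^2\rho/\lambda(\rho)$. If $\e_0$ is small and $C_0$ is large in terms of $L$, then $K_2ME\le m$, and Lemma~\ref{ode} gives
\begin{equation}\label{fin}
I'\le-\frac{m^3}4+C_1\frac{mI}E\quad\text{on }[0,T_*],
\end{equation}
where $C_1\ge1$ does not depend on $L$, $\e_0$ or $C_0$. By \eqref{w1}, $W(x-y)\le4W(x-a)+4W(y-a)$. Hence \eqref{w2} yields
$$I(0)\le8m\int W(x-a)v(x,0)\dd x\le CEm^2(L^{q-1}+\e_0).$$
Choose $L$ and $\e_0$ so that $I(0)\le Em^2/(8C_1)$, and then choose $C_0>L^2$ as required above. By \eqref{fin}, $I$ stays below $Em^2/(8C_1)$, and so $I'\le-m^3/8$. Since $T_*>E/m$, we obtain $I(T_*)<0$, which is impossible.
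\end{proof}

\begin{proof}[Proof of Theorem~\ref{blow}]
Since $\Omega(\ell,\rho)\le\Omega(0,\rho)$, Proposition~\ref{conc} applies for every $\ell\le\rho/2$. A solution on $[0,T_*]$ would satisfy $\sup_{t\le T_*}\|u(t)\|_\infty\ge\e_0m/|B_\ell|$ for all these $\ell$, and so would be unbounded.
\end{proof}

\section{Global existence}

\subsection{A maximum principle for the mass in balls}

Assume (H3). In this subsection constants depend only on $d,\alpha,\beta$. Replace $F_1$ by $\varrho_{\e/4}*((1-\chi(\cdot/\e))F_1)$ and $F_2$ by $\varrho_\e*F_2$. The new fields belong to $C_b^\infty$. The first satisfies \eqref{size} with an extra factor $C$, and the second has Lipschitz constant at most $K_3$. We drop the index $\e$, so that $u$ denotes the smooth solution from Section~3, of mass at most $M$.

Let $\eta=2c_0\nu$ and $0<\ell\le r_0$. Define
$$
g_\ell(r)=\begin{cases}g(\ell)(\ell/r)^\beta,&r\le\ell,\\ g(r),&r\ge\ell,\end{cases}\qquad\omega(r)=\eta\int_0^r\frac{\dd s}{sg_\ell(s)} .
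$$
Then $g_\ell\ge g$, and $g_\ell$ has the two monotonicity properties of $g$. Consequently $\omega$ is $C^1$ on $(0,\infty)$ and concave, and
\begin{equation}\label{om}
rg_\ell(r)\omega'(r)=\eta,\qquad r\omega'(r)\le\beta\omega(r),
\end{equation}
with equality in the second relation for $r\le\ell$. In particular $\omega(r)/r^\beta$ is nonincreasing and $\eta\le\beta g_\ell\omega$. For $s\ge r$ we have
$$g_\ell(s)\omega(s)\le(s/r)^{\alpha/2}\big(g_\ell(r)\omega(r)+2\eta/\alpha\big)\le C(s/r)^{\alpha/2}g_\ell(r)\omega(r).$$
Summing over dyadic shells, we find that if $\int_{B_s}u\le\omega(s)$ for all $s$, then
\begin{equation}\label{tail}
\int_{|y|\ge r}|y|^{-\alpha}g_\ell(|y|)u(y)\dd y\le Cr^{-\alpha}g_\ell(r)\omega(r).
\end{equation}
Put $\mu(x,r,t)=\int_{B(x,r)}u(y,t)\dd y$.

\begin{lem}\label{mp}
Let $c_0$ be small, $K_3Mr_0^\alpha\le c_0\nu$, and $\omega(r_0)>M$. If $\mu(x,r,t)<\omega(r)$ for all $x,r$ when $t=0$, then the same holds for all $t>0$.
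\end{lem}

\begin{proof}
The inequality is automatic for $r\ge r_0$. For $r\le r_0$, the ratio $\mu/\omega$ tends to $0$ as $r\to0$ or $|x|\to\infty$, uniformly on bounded time intervals. So if the assertion fails, there is a first time $t>0$ at which equality holds, at some radius $r<r_0$ and some centre, which we take to be $0$. At this time $\mu\le\omega$ everywhere, and at the point of contact
\begin{equation}\label{touch}
\partial_t\mu\ge0,\qquad\int_{\partial B_r}u=\omega'(r),\qquad\int_{\partial B_r}u\,n=\nabla_x\mu=0,
\end{equation}
where $n$ is the outer normal. Integrating the equation over $B_r$ gives
\begin{equation}\label{dmu}
\partial_t\mu=-\nu D-\int_{\partial B_r}u\,V\cdot n,\qquad D=c_{d,\alpha}\int\frac{\omega(r)-\mu(z,r,t)}{|z|^{d+\alpha}}\dd z .
\end{equation}
The integrand in $D$ is nonnegative. We derive two lower bounds for $D$.

First, fix $L$ with $L^d\ge2(L+1)^\beta$, which is possible since $\beta<1$. By Fubini's theorem,
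$$\int_{B_{Lr}}\mu(z,r,t)\dd z\le|B_r|\,\omega((L+1)r)\le\tfrac12|B_{Lr}|\,\omega(r).$$
Therefore
\begin{equation}\label{D1}
D\ge c\,r^{-\alpha}\omega(r)>0.
\end{equation}

Second, let $x=re$ with $|e|=1$, let $s>0$, and let $z\in B(-4se,s)$. Every $y\in B(x,s)$ satisfies $(y-z)\cdot e>r$. Hence the balls $B(x,s)$ and $B(z,r)$ are disjoint, and both lie in $B_{r+5s}$. By the concavity of $\omega$,
$$\mu(x,s,t)+\mu(z,r,t)\le\omega(r+5s)\le\omega(r)+5s\omega'(r).$$
Averaging over $z\in B(-4se,s)\subset B_{5s}$, we obtain the key estimate
\begin{equation}\label{D2}
\int_{B(x,s)}u\le5s\,\omega'(r)+Cs^\alpha D\qquad\text{for all }x\in\partial B_r,\ s>0 .
\end{equation}

Now split the velocity as $V=V_1+V_2+V_3$, where
$$V_1=F_1*(u{\bf 1}_{B_{2r}}),\qquad V_2=F_1*(u{\bf 1}_{\R^d\setminus B_{2r}}),\qquad V_3=F_2*u.$$
Let $x\in\partial B_r$ and $s_j=3r2^{-j}$. We have $g_\ell(s_j)\le C2^{\beta j}g_\ell(r)$. Using \eqref{size}, \eqref{D2} and $\beta<\min\{1,2-\alpha\}$, and then \eqref{om} and \eqref{D1}, we get
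\begin{align*}
|V_1(x)|&\le C\sum_{j\ge0}s_j^{1-\alpha}g_\ell(s_j)\big(s_j\omega'(r)+s_j^\alpha D\big)\\
&\le Cg_\ell(r)\big(r^{2-\alpha}\omega'(r)+rD\big)\le Crg_\ell(r)D .
\end{align*}
By \eqref{size}, \eqref{tail} and \eqref{D1},
$$|V_2(x)-V_2(0)|\le Cr^{1-\alpha}g_\ell(r)\omega(r)\le Crg_\ell(r)D.$$
Finally, $|V_3(x)-V_3(0)|\le K_3Mr$. By \eqref{touch}, the constant vector $V_2(0)+V_3(0)$ contributes nothing to the flux in \eqref{dmu}. Hence
$$\partial_t\mu\le-\nu D+\omega'(r)\big(Crg_\ell(r)D+K_3Mr\big)\le\big(-\nu+C\eta+CK_3Mr_0^\alpha\big)D.$$
The right-hand side is negative for small $c_0$, which contradicts \eqref{touch}.
\end{proof}

\begin{lem}\label{sup}
Under the assumptions of Lemma~\ref{mp}, with $c_0$ small enough,
$$\|u(t)\|_\infty\le\max\{\|u_0\|_\infty,\ 2\omega(\ell)/|B_\ell|\}\quad\text{for all }t\ge0.$$
\end{lem}

\begin{proof}
Otherwise $u$ reaches some larger value $U$ for the first time, at a point which we take to be $0$. There $\partial_tu\ge0$ and $\nabla u=0$. Choose $\rho<\ell$ with $U|B_\rho|=2\omega(\rho)$. By Lemma~\ref{mp}, $\int_{B_\rho}(U-u)\ge U|B_\rho|/2$, so
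$$D_0:=\cL u(0)=c_{d,\alpha}\int\frac{U-u(y)}{|y|^{d+\alpha}}\dd y\ge cU\rho^{-\alpha}.$$
In the integral defining $\nabla\cdot(F_1*u)(0)$, write $u=U-(U-u)$ on $B_\rho$, and apply the divergence theorem to the constant part. Outside $B_\rho$ use \eqref{tail}. Since $r^dg_\ell(r)$ is nondecreasing, this gives
$$|\nabla\cdot(F_1*u)(0)|\le C\rho^dg_\ell(\rho)D_0+CU\rho^{d-\alpha}g_\ell(\rho)+C\rho^{-\alpha}g_\ell(\rho)\omega(\rho).$$
We have $U\rho^dg_\ell(\rho)=Cg_\ell(\rho)\omega(\rho)=C\eta/\beta$, and $|\nabla\cdot(F_2*u)|\le CK_3M$. Thus, for small $c_0$,
$$\partial_tu=-\nu D_0-U\,\nabla\cdot V\le\big(-\nu+C\eta+CK_3Mr_0^\alpha\big)D_0<0,$$
a contradiction.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{glob}]
By Lemmas~\ref{comp} and~\ref{sup}, it suffices to find $\ell$, independent of $\e$, for which the assumptions of Lemma~\ref{mp} hold. Regularizing $u_0$ increases neither $\|u_0\|_\infty$ nor $\sup_x\int_{B(x,r)}u_0$.

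Since $r^dg(r)\to0$ as $r\to0$, there is $r_*\le r_0$ with $\|u_0\|_\infty|B_{r_*}|\le\eta/g(r_*)$. If $\ell\le r_*$ and $r\le r_*$, then by \eqref{om}
$$\omega(r)\ge\Big(\frac r{r_*}\Big)^\beta\frac\eta{\beta g(r_*)}>\|u_0\|_\infty|B_r|.$$
It remains to treat $r\ge r_*$. If $G\equiv\infty$, choose $\ell$ with $\eta\int_\ell^{r_*}\frac{\dd s}{sg(s)}=M$; then $\omega(r_*)>M$. If $G$ is finite, choose $\ell$ with $G(\ell)<G(r_*)/2$. Then $\omega(r)>c_0\nu G(r)$ for $r\ge r_*$, and \eqref{small} gives both the initial inequality and $\omega(r_0)>M$.

If $g$ is constant and $K_3=0$, then $r_0$ is arbitrary. We may take $\|u_0\|_\infty|B_{r_*}|=\eta/g$ and $\ell=r_*{\rm e}^{-gM/\eta}$. Then $2\omega(\ell)/|B_\ell|=2\beta^{-1}{\rm e}^{dgM/\eta}\|u_0\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (b), choose $\rho\le\rho_0$ with $C_0\nu\,\Omega(0,\rho)\le M$. Theorem~\ref{blow}(a) applies to every $u_0$ of mass $M$ supported in $B_\rho$.

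For (a), put $g_0(r)=r^{\alpha-1}\lambda(r)$, so that $rg_0'/g_0\to p+\alpha-1$ as $r\to0$. This limit is nonnegative, because $\int_0\dd r/(rg_0)=\infty$. For small $R_1$, let $F_1=\chi(\cdot/R_1)\nabla K$ and $F_2=\nabla K-F_1$. If the limit is positive, (H3) holds with a constant $g$. If it is zero, (H3) holds with $g(r)=Cg_0(\min\{r,R_1\})$. In both cases $G\equiv\infty$, and Theorem~\ref{glob} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Both kernels satisfy (H3) with $F_2=0$, $g(r)=Cr^{\alpha-1}$ and $\beta=1-\alpha$. Then $G(r)=cr^{1-\alpha}$, and Theorem~\ref{glob} with a large $r_0$ gives the first assertion.

If $N\ge2C\nu$, some ball of radius $\rho$ carries a mass $m\ge C\nu\rho^{1-\alpha}$. For $K(x)=-|x|$ we have $K_2=0$, and the scaling $u\mapsto\tau^{d-1+\alpha}u(\tau x,\tau^\alpha t)$ reduces the problem to $\rho=\rho_0$. For $K(x)={\rm e}^{-|x|}$ we have $K_2=1$. If $C$ is large, then $m\le M\le\nu$ forces $\rho\le\rho_0$ and $m\ge CM\rho$. In both cases Theorem~\ref{blow}(b) applies.

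(b) These kernels satisfy (H3) with $F_2=0$ and a constant $g$, which gives the upper bound. They also satisfy (H2), with $\Omega(\ell,\rho)\le C\log(\rho/\ell)$. The lower bound follows from Proposition~\ref{conc} with $m=M$ and $\ell=\rho\,{\rm e}^{-cM/\nu}$.
\end{proof}

\end{document}
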